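\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tint}{\kw{int}}
\newcommand{\tbool}{\kw{bool}}
\newcommand{\tname}{\kw{name}}
\newcommand{\true}{\kw{true}}
\newcommand{\false}{\kw{false}}
\newcommand{\new}{\kw{new}}
\newcommand{\fun}{\kw{fun}\,}
\newcommand{\ret}{\kw{ret}\,}
\newcommand{\call}{\kw{call}}
\newcommand{\letin}[2]{\kw{let}\ #1\Leftarrow #2\ \kw{in}\ }
\newcommand{\ite}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\id}{\mathit{id}}
\newcommand{\sh}{\triangleright}
\newcommand{\glue}{\operatorname{glue}}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
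\newcommand{\ctx}{\le_{\mathrm{ctx}}}

\title[Full Abstraction for Name Generation]{Full Abstraction for Name Generation by Proof-Relevant Logical Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benton, Hofmann and Nigam used proof-relevant logical relations to give a direct-style model of a call-by-value language with recursion and fresh names. Equality in their model implies observational equivalence. We construct a direct-style, proof-relevant model of the same language for which the converse also holds, at all types, and for approximation as well as equivalence. At the types of the language the model is extensional, and every element is equivalent to a limit of definable ones. The construction also gives complete logical relations at all types for Pitts and Stark's $\nu$-calculus.

The spans of worlds that witness equalities in the earlier model are replaced by spans with any finite number of legs, and we show that this number cannot be bounded. The completeness proof uses the allocation of unused names as a clock.
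\end{abstract}

\maketitle

\section*{Introduction}

A function can generate names, keep some of them secret, and disclose others only under certain conditions. The $\nu$-calculus \cite{PS93} isolates this behaviour. Writing $\nu x.e$ for the generation of a name $x$ followed by $e$, its simplest equivalences are
\[
\begin{array}{ll}
\nu x.e=e\quad(x\text{ not free in }e) & \text{(Drop)}\\
\nu x.\nu y.e=\nu y.\nu x.e & \text{(Swap)}\\
\nu y.\fun x.(x=y)=\fun x.\false\qquad & \text{(Privacy)}.
\end{array}
\]
In the presence of recursion, the usual allocation monad fails to preserve chain-completeness, which led Shinwell and Pitts to use continuations \cite{SP05}. Benton, Hofmann and Nigam \cite{BHN18} recovered a direct-style semantics. They keep the generated names as part of a computation, and record separately the proofs that two computations are equal. Their main result is that semantic equality implies observational equivalence. Their model validates (Drop) and (Swap), and a parametric version, whose proofs are spans of worlds, validates (Privacy). They prove no converse.

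Even without recursion, converses are hard to obtain. The logical relation of Pitts and Stark and the associated parametric functors are complete at first-order types \cite{PS93,Sta94}, as is the quasi-Borel model of Sabok, Staton, Stein and Wolman \cite{SSSW21}. Results at all types have used other means. These include game models followed by an observational quotient \cite{AGM04,Tze09}, bisimulations on terms \cite{BK08}, and relations which are only \emph{lax} at function types \cite{GLNZ04}. For local state, there are also relations on terms defined through continuations \cite{PS98}.

This paper gives a direct-style, proof-relevant model of the full language of \cite{BHN18} that is \emph{inequationally fully abstract at all types} (Theorem~\ref{thm:fa}). Its definition mentions neither terms nor continuations. Functions are related exactly when they take related arguments to related results. Computations are related, up to closure under chains, when their results are related over an extension of the current worlds. All relations have finite arity, and no fixed bound on the arity suffices (Theorem~\ref{thm:arity}). To our knowledge, no logical relations of this kind were previously known to be complete at all types, even for the $\nu$-calculus, which we treat in Theorem~\ref{thm:nu}.

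We build on Kripke relations of varying arity \cite{JT93}, which O'Hearn and Riecke combined with Sieber's sequentiality relations to obtain full abstraction for PCF \cite{Sie92,OR95}. Our covers are modelled on those used for sums and for call-by-value in \cite{FS99,RS02,MMS21}. Kammar, Katsumata and Saville \cite{KKS22} give a general construction of this kind for effectful calculi without recursion, using $\top\top$-lifting.

For PCF, finite arities suffice because the identity at each type is a limit of definable projections with finite image. We have no such projections here: already a computation of type $\tname\to\tname$ can hide arbitrarily many names. The new ingredient is a replacement for them. By (Drop), a value can be made to generate unused names at every interaction without changing its meaning. A proof-relevant model still records how many names were generated, so this number acts as a clock. Up to any given time there are only finitely many ways to interact with such a value, and a compactness argument takes the place of the projections.

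Section~\ref{sec:lang} recalls the language. Sections~\ref{sec:frames}--\ref{sec:setoids} construct the model and prove it sound. Section~\ref{sec:clock} introduces the clock, and Section~\ref{sec:univ} uses it to approximate related elements by terms. Section~\ref{sec:fa} proves full abstraction and its consequences. Section~\ref{sec:ex} proves an equivalence for which a span is not enough, and gives the lower bound on arities.

\section{Syntax and Semantics}\label{sec:lang}

The language is that of \cite{BHN18}, with the usual call-by-value typing and evaluation. Equality is available at $\tint$ and $\tname$.
\begin{align*}
\tau&::=\tint\mid\tbool\mid\tname\mid\tau\to\tau'\\
v&::=x\mid b\mid i\mid \kw{rec}\ f\,x=e\mid v+v'\mid v=v'\\
e&::=v\mid\new\mid\letin{x}{e}e'\mid v\,v'\mid\ite{v}{e}{e'}
\end{align*}
We write $\fun x.e$ for a non-recursive function, $\nu x.e$ for $\letin{x}{\new}e$, and $e;e'$ for sequencing. The divergent computation $(\kw{rec}\ f\,x=f\,x)\,\true$ is written $\Omega$.

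\begin{defi}
For $\Gamma\vdash e,e':\tau$, put $e\ctx e'$ if $C[e]\Downarrow b$ implies $C[e']\Downarrow b$ for every boolean $b$ and every context $C$ making both terms closed computations of type $\tbool$. Contextual equivalence is approximation in both directions.
\end{defi}

A \emph{world} is a finite ordinal $n=\{0,\dots,n-1\}$, and a map of worlds is an injection. Every inclusion $n\to n+m$ is written $\iota$. For $u:n\to n'$, the map $u+m:n+m\to n'+m$ extends $u$ by $n+j\mapsto n'+j$. A \emph{raw functor} $A$ is a functor from worlds to predomains ($\omega$-cpos, possibly without least element). We write $u.a$ for $Au(a)$.

Raw functors form a cartesian closed category. An element $f\in(A\Rightarrow C)n$ is a family of continuous maps $f(u,-):An'\to Cn'$, for $u:n\to n'$, such that $v.f(u,a)=f(vu,v.a)$. The order is pointwise, and $(u.f)(v,a)=f(vu,a)$. We abbreviate $f(\id,a)$ to $f\cdot a$.

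The predomains underlying the allocation monad of \cite{BHN18} become
\[
TAn=\{(m,a)\mid m\in\mathbb N,\ a\in A(n+m)\}_\bot,\qquad u.(m,a)=(m,(u+m).a),
\]
ordered discretely in $m$. We call $m$ the \emph{cost} of $(m,a)$, and give $\bot$ cost $\infty$. For $c\in TA(n+m)$ define $m\sh c\in TAn$ by $m\sh\bot=\bot$ and $m\sh(m',a)=(m+m',a)$. Unit and bind are
\[
\eta a=(0,a),\qquad \bot\star f=\bot,\qquad (m,a)\star f=m\sh f(\iota,a).
\]
Since worlds are ordinals, the laws of a strong monad hold exactly.

Let $\sem\tint$ and $\sem\tbool$ be constant and discrete, let $\sem\tname n=n$, and let $\sem{\sigma\to\tau}=\sem\sigma\Rightarrow T\sem\tau$. Terms have their standard monadic interpretation, with least fixpoints for recursion and $(1,n)$ for $\new$ at world $n$. For $c\in T\sem\tbool n$, write $c\Downarrow b$ if $c=(m,b)$ for some $m$. Maps of worlds act trivially on $T\sem\tbool$.

\begin{lem}\label{lem:adequacy}
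For closed $e:\tbool$, we have $e\Downarrow b$ if and only if $\sem e\Downarrow b$.
\end{lem}
\begin{proof}
We follow \cite[Section 7]{BHN18}. In the adequate name-supply semantics used there, a computation $c$ takes the next unused name to $\bot$ or to a new supply and a value. Relate it to the raw semantics at world $n$ as follows. At base types use equality. Relate functions if they take related arguments to related results at every $n'\ge n$. Relate $c$ to $\bot$ if $c(n)=\bot$, and to $(m,a)$ if $c(n)=(n+m,v)$ with $v$ related to $a$ at $n+m$. These relations are chain-closed and stable under inclusions. Induction on typing shows that they relate the two meanings of each term. Take $n=0$.
\end{proof}

\section{Multispans and Frames}\label{sec:frames}

A span of worlds says which names correspond in two runs of a program. We compare finitely many runs at once.

\begin{defi}
A \emph{multispan} $S$ consists of a world $l$, its \emph{low point}, a finite nonempty set $I\subseteq\mathbb N$ of \emph{rows}, and maps $u_i:l\to n_i$ for $i\in I$, its \emph{legs}. A map $\varphi:S\to S'$ consists of a function $\pi:I'\to I$ and maps of worlds $\varphi_*:l\to l'$ and $\varphi_j:n_{\pi j}\to n'_j$ such that $\varphi_ju_{\pi j}=u'_j\varphi_*$ for all $j\in I'$. It is an \emph{extension} if $\pi$ is an inclusion and each $\varphi_j$ is an inclusion $n_j\to n_j+m_j$.
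\end{defi}

A map acts on tuples $a\in\prod_iAn_i$ by $(\varphi.a)_j=\varphi_j.a_{\pi j}$. Other operations on tuples are understood row by row. The multispan $S+1$ has legs $u_i+1$, and the inclusions form an extension $S\to S+1$. A multispan is \emph{diagonal on $n$} if all its legs are $\id_n$. A map between diagonal multispans is just a function $\pi$ together with one map of worlds.

\begin{defi}
A \emph{frame} is a small category, whose objects we call \emph{nodes}, with a functor to multispans and a set of \emph{covers} of each node $k$. A cover is a finite family of arrows $(k\to k^p)_p$ lying over extensions, such that the $k^p$ have pairwise disjoint sets of rows. We require:
\begin{itemize}
\item[(F1)] The empty family and the family $\{\id_k\}$ cover $k$.
\item[(F2)] If $(k\to k^p)_p$ and each $(k^p\to k^{pq})_q$ are covers, so is the family of composites.
\item[(F3)] Each node $k$, over $S$ say, has a chosen cover $\{k\to k^+\}$ over $S\to S+1$.
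\end{itemize}
The \emph{arity} of a frame is the supremum of the numbers of rows of its nodes.
\end{defi}

A cover describes a possible outcome of running one computation in each row. Rows in the same member remain in step, and omitted rows diverge. So that frames form a set, we draw their nodes and arrows from a fixed set of cardinality $\beth_\omega$, and tacitly replace a frame of at most that size by a copy of this form.

\begin{exa}
The nodes of the \emph{span frame} are the multispans with rows $\{1,2\}$. Its arrows are the maps with $\pi=\id$ whose two commuting squares are pullbacks. These are the parametric squares of \cite[Section 9]{BHN18}, along which a name outside the low point stays outside it. Its covers are the empty families and the single arrows that are extensions.
\end{exa}

\section{Relational Functors and the Allocation Monad}

\begin{defi}
A \emph{relational functor} is a raw functor $A$ together with a chain-closed set $A[k]\subseteq\prod_iAn_i$ for every node $k$ of every frame, such that $\varphi.A[k]\subseteq A[k']$ for every arrow $\varphi:k\to k'$. The category $\R$ consists of these objects and the natural transformations that preserve all the relations.
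\end{defi}

At $\tint$ and $\tbool$ we relate the constant tuples. At $\tname$ we relate the tuples $(u_i(x))_i$ for $x\in l$. Products are componentwise, and
\[
f\in(A\Rightarrow C)[k]\iff(\varphi.f)\cdot a\in C[k']\ \text{ for all }\varphi:k\to k'\text{ and }a\in A[k'].
\]

For the monad, take a cover $(k\to k^p)_p$ that adds $m_i$ names in row $i$, and a tuple $c^p$ of computations over each $k^p$. Their \emph{gluing} is the tuple over $k$ given by
\[
\glue(c^p)_i=\begin{cases}m_i\sh c^p_i&\text{if $i$ is a row of $k^p$,}\\ \bot&\text{if $i$ is omitted by the cover.}\end{cases}
\]
Let $EA[k]$ be the least chain-closed set containing $\glue(\eta a^p)$ for every cover of $k$ and all $a^p\in A[k^p]$. We call these tuples its \emph{generators}. Put
\[
TA[k]=\{c\mid\varphi.c\in EA[k']\text{ for all }\varphi:k\to k'\}.
\]
Thus $TA[k]\subseteq EA[k]$. Since arrows compose, to prove $f\in(A\Rightarrow TC)[k]$ it suffices to show that all the results $(\varphi.f)\cdot a$ lie in $EC[k']$.

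\begin{lem}\label{lem:glue}
Gluing tuples $c^p\in EA[k^p]$ along a cover of $k$ gives a tuple in $EA[k]$.
\end{lem}
\begin{proof}
For generators this is (F2). Gluing is continuous, so we may pass to the chain closure in each of its finitely many arguments in turn.
\end{proof}

Call $A$ \emph{pointed} if its predomains have least elements, which are preserved by maps of worlds and related at every node.

\begin{prop}[Fundamental lemma]\label{prop:fund}
The category $\R$ is cartesian closed, and $T$ is a strong monad on it. For pointed $A$, the least fixpoint operator $(A\Rightarrow A)\to A$ is a morphism of $\R$. So is the raw meaning of every term.
\end{prop}
\begin{proof}
The relations just defined are chain-closed and stable under arrows. Evaluation preserves them by taking $\varphi=\id$, and currying does so by stability under arrows. The unit preserves them by (F1).

For bind, by naturality it suffices to show $c\star f\in EC[k]$ when $c\in EA[k]$ and $f\in(A\Rightarrow TC)[k]$. If $c=\glue(\eta a^p)$ along $(\varphi^p)_p$, then $c\star f=\glue((\varphi^p.f)\cdot a^p)$, and Lemma~\ref{lem:glue} applies. The general case follows by continuity.

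The finite approximants to the fixpoint of a related tuple are related, and hence so is their supremum. The empty cover makes $TC$ and $A\Rightarrow TC$ pointed. Allocation preserves the relations by (F3), and name equality does so because legs are injective. The remaining primitives do so because related integers and booleans are constant tuples. All equations are inherited from raw functors.
\end{proof}

\section{Setoids and the Model}\label{sec:setoids}

A \emph{setoid}, in the sense of \cite{BHN18}, has a predomain of elements and a predomain of proofs of equality, with continuous endpoint maps. It has continuous operations of reflexivity, symmetry and transitivity, subject to no laws. We now extract a setoid-valued functor from each relational functor.

\begin{defi}
An element $a\in An$ is \emph{invariant} if $((u_iv).a)_i\in A[k]$ for every node $k$ of every frame, with legs $u_i:l\to n_i$, and every $v:n\to l$.
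\end{defi}

Invariant elements are closed under suprema of chains, maps of worlds, pairing and morphisms of $\R$. All elements of base type are invariant. The invariant elements of $(A\Rightarrow C)0$ are exactly the morphisms $A\to C$ of $\R$.

\begin{defi}
A node with rows $\{1,2\}$ is \emph{directed} if, in each of its covers, a member containing row $1$ also contains row $2$. A \emph{step} from $a\in An$ to $a'\in An$ consists of a frame, a directed node $k$ with legs $u_i:l\to n_i$, and a map $v:n\to l$, such that
\[
((u_1v).a,\ (u_2v).a')\in A[k].
\]
A \emph{proof of $a\lesssim a'$} is a sequence $a=a_0,\dots,a_r=a'$ of invariant elements, with $r\ge0$, together with a step from each to the next. A \emph{proof of $a\sim a'$} is a pair of proofs of $a\lesssim a'$ and $a'\lesssim a$.
\end{defi}

Every node of the span frame is directed. In a general frame, a directed node may have arrows to nodes with many more rows.

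\begin{lem}\label{lem:steps}\leavevmode
\begin{enumerate}
\item The invariant elements of $A$, with the proofs of $\sim$, form a setoid-valued functor. Maps of worlds also preserve $\lesssim$.
\item If $h:A\times C\to A'$ is in $\R$ and $c\in Cn$ is invariant, then a step from $a$ to $a'$ is also a step from $h(a,c)$ to $h(a',c)$.
\item If there is a step from $c$ to $c'$ in $T\sem\tbool n$ and $c\Downarrow b$, then $c'\Downarrow b$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Order proofs discretely in their steps and componentwise in their elements. This gives a predomain because the relations are chain-closed. Empty sequences, exchange and concatenation give the three operations.

To transport a step along $u:n\to n'$, put $d=n'-n$ and apply (F3) $d$ times. The resulting node is directed by (F2). Choose $v':n'\to l+d$ with $v'u=\iota v$. Then $(u_i+d)v'u=\iota u_iv$, so this node and $v'$ form a step from $u.a$ to $u.a'$. The choices do not depend on $a$ or $a'$, so transport is continuous. The functor laws hold exactly on elements.

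(2) The tuple $((u_iv).c)_i$ is related, and $h$ is natural and preserves the relations.

(3) The set of pairs $(c_1,c_2)$ for which $c_1\Downarrow b$ implies $c_2\Downarrow b$ is chain-closed. At a directed node it contains the generators.
\end{proof}

The model $\M$ has relational functors as objects. Its morphisms $A\to C$ are the $\sim$-classes of invariant elements of $(A\Rightarrow C)0$, ordered by $\lesssim$. A term $e$ denotes the class of $\sem e$.

\begin{thm}[Soundness]\label{thm:sound}
The category $\M$ is cartesian closed, with a strong monad $T$ and fixpoint operators at pointed objects. If $\sem e\lesssim\sem{e'}$, then $e\ctx e'$.
\end{thm}
\begin{proof}
Composition, pairing, currying and the action of $T$ are given by morphisms of $\R$ between products of exponentials. By Lemma~\ref{lem:steps}(2) they preserve $\lesssim$ in each argument, so the structure of $\R$ descends to $\M$. For the same reason, $\sem e\lesssim\sem{e'}$ implies $\sem{C[e]}\lesssim\sem{C[e']}$. Now use Lemmas~\ref{lem:steps}(3) and~\ref{lem:adequacy}.
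\end{proof}

\section{Allocation as a Clock}\label{sec:clock}

\subsection{Agreement up to a cost}

We first define when two elements agree until $N$ names have been generated. The relations resemble those of metric and step-indexed models \cite{Esc99,AM01}, and they arise from a frame. Throughout, a negative index such as $N-m$ is read as $0$.

The \emph{clock frame} has, for each world $n$, a \emph{single node} with row $1$, another with row $2$, and \emph{pair nodes} $\langle N,n\rangle$ with rows $\{1,2\}$ for $N\in\mathbb N$. All are diagonal on $n$. Its arrows are all maps with $\pi$ constant, and the maps $\langle N,n\rangle\to\langle N',n'\rangle$ with $\pi=\id$ and $N'\le N$. A single node is covered by the empty family and by any one extension. The node $\langle N,n\rangle$ has two kinds of covers:
\begin{itemize}
\item the one extension to $\langle N-m,n+m\rangle$, for any $m$;
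\item any family of extensions to single nodes with distinct rows, each adding at least $N$ names.
\end{itemize}
Axioms (F1) and (F3) are immediate, and (F2) follows by adding the numbers of names.

Call an element \emph{honest} if it is related at a single node. The arrows between single nodes show that the row does not matter. Write $\approx_N$ for the relation at $\langle N,n\rangle$. Invariant elements are honest, and morphisms of $\R$ preserve honesty and $\approx_N$.

\begin{lem}\label{lem:clock}
On $\sem\tau$ and $T\sem\tau$, the relations $\approx_N$ are equivalence relations on the honest elements, decreasing in $N$. They are described as follows.
\begin{enumerate}
\item At base types every element is honest, and $\approx_N$ is equality.
\item A computation is honest iff it is $\bot$ or its result is honest. For honest $c,c'$, we have $c\approx_Nc'$ iff both have cost at least $N$, or $c=(m,a)$ and $c'=(m,a')$ with $m<N$ and $a\approx_{N-m}a'$.
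\item A function $f$ is honest iff each $f(u,-)$ preserves honesty and every $\approx_M$. For honest $f,f'$, we have $f\approx_Nf'$ iff $f(u,a)\approx_Nf'(u,a)$ for all $u$ and all honest $a$.
\end{enumerate}
\end{lem}
\begin{proof}
Stability under arrows shows that $\approx_N$ decreases in $N$, relates only honest elements, and is reflexive on them. We prove the clauses, together with symmetry and transitivity, by induction on types. Clause (1) is the definition.

The conditions in (2) describe the generators of $E\sem\tau$. They are chain-closed, because cost is eventually constant along a chain. They are also stable under arrows. Hence they describe $T\sem\tau$.

The first half of (3) is the definition at a single node. At a pair node, the arrows with constant $\pi$ demand honesty of $f$ and $f'$. The other arrows demand that $a\approx_Ma'$ imply $f(u,a)\approx_Mf'(u,a')$ for $M\le N$. This gives the stated condition by reflexivity. Conversely, that condition gives $f(u,a)\approx_Mf'(u,a)\approx_Mf'(u,a')$. Symmetry and transitivity follow from the clauses.
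\end{proof}

By (2), or by Lemma~\ref{lem:glue},
\begin{equation}\label{eq:shift}
c\approx_{N-m}c'\quad\Longrightarrow\quad m\sh c\approx_Nm\sh c'.
\end{equation}

\subsection{Metered values}

Let $|a|$ be the absolute value of $a$ at type $\tint$, and $0$ at every other type. We define maps $W$ on $\sem\tau$ and $T\sem\tau$ that charge for every call and for every integer exchanged:
\begin{align*}
Wa&=a&&\text{at base types},\\
W\bot=\bot,\qquad W(m,a)&=(m+|a|,Wa),\\
(Wf)(u,a)&=d\sh W\bigl(f(\iota u,\iota.Wa)\bigr)&&\text{where $d=1+|a|$ and $\iota$ adds $d$ names}.
\end{align*}
The second line makes sense because an integer belongs to every world. Note that $W(m\sh c)=m\sh Wc$.

These maps are definable. For $x:\tint$, let $\mathit{pay}(x)$ count $j=0,1,\dots$ until $x=j$ or $x+j=0$, generating one name at each increment. At other types let it do nothing. Then $W$ is the meaning of the value $w_\tau(x)$, which is $x$ at base types and otherwise is given by
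\[
w_{\sigma\to\tau}(f)=\fun x.\ \new;\ \mathit{pay}(x);\ \letin{y}{f\,w_\sigma(x)}\bigl(\mathit{pay}(y);\ w_\tau(y)\bigr).
\]
On computations, $W$ is binding with $\fun y.(\mathit{pay}(y);w_\tau(y))$. In particular, $W$ is a morphism of $\R$.

\begin{lem}\label{lem:drop}
If $a\in\sem\tau n$ is invariant, then $a\sim Wa$, by one step of the span frame in each direction.
\end{lem}
\begin{proof}
We show by induction on $\tau$ that, in the span frame, $\sem\tau[S]$ and $E\sem\tau[S]$ are closed under applying $W$ to the second component. Adding names to the second world of a span, while keeping its low point, gives a cover. So closure of $\sem\tau[-]$ implies closure of the generators of $E\sem\tau[-]$, and then of $E\sem\tau[-]$ by continuity. Base types are trivial.

Let $(f,f')\in\sem{\sigma\to\tau}[S]$, $\varphi:S\to S'$ and $(a,a')\in\sem\sigma[S']$. Form $S''$ by adding $d=1+|a'|$ names to the second world of $S'$. By induction $(a,\iota.Wa')\in\sem\sigma[S'']$, and then
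\[
\bigl(f(\varphi_1,a),\ W(f'(\iota\varphi_2,\iota.Wa'))\bigr)\in E\sem\tau[S''].
\]
Gluing along $S'\to S''$ gives $(f(\varphi_1,a),(Wf')(\varphi_2,a'))\in E\sem\tau[S']$, as required.

The first component is symmetric. Apply both facts to $(a,a)$ at the diagonal span on $n$.
\end{proof}

A value is \emph{metered} if it is $Wa$ for some honest $a$. Metered values are honest, are stable under maps of worlds, and include all values of base type. For values and for computations, put
\[
a\simeq_Na'\iff Wa\approx_NWa'.
\]
This is a chain-closed partial equivalence relation. It contains $\approx_N$, decreases in $N$, and satisfies the analogue of \eqref{eq:shift}.

\begin{lem}\label{lem:meter}
Let $h$ be a metered function and suppose that $Wg$ is honest.
\begin{enumerate}
\item If $h\cdot g=(m,r)$, then $r$ is metered and $m\ge1+|g|+|r|$.
\item If $g\simeq_{N-1}g'$, then $h\cdot g\approx_Nh\cdot g'$.
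\end{enumerate}
\end{lem}
\begin{proof}
Write $h=Wf$ with $f$ honest. Then $h\cdot g=(1+|g|)\sh W(f(\iota,\iota.Wg))$, and $f(\iota,\iota.Wg)$ is honest. This gives (1). In (2) we have $|g|=|g'|$, and both $f$ and $W$ preserve $\approx_{N-1}$. Apply \eqref{eq:shift}.
\end{proof}

\section{Normal Forms and the Universal Frame}\label{sec:univ}

\subsection{Normal forms}

A \emph{signature} $\Delta=(l,\Gamma)$ consists of name variables $z_0,\dots,z_{l-1}$ and a list $\Gamma$ of variables of function type. An \emph{environment} for $\Delta$ at world $n$ is a pair $\varepsilon=(u,\gamma)$, where $u:l\to n$ is injective and $\gamma\in\sem\Gamma n$. It is \emph{metered} if each $\gamma(x)$ is. We write $t(\varepsilon)$ for the raw meaning of a term $t$ at $\varepsilon$, and put $\varepsilon+1=(u+1,\iota.\gamma)$.

The \emph{patterns} $p$ of a type $\sigma$ over $\Delta$, and their signatures $\Delta^p$, are as follows.
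\begin{itemize}
\item For $\tint$ and $\tbool$ they are the constants, and $\Delta^p=\Delta$.
\item For $\tname$ they are $z_0,\dots,z_{l-1}$, with $\Delta^p=\Delta$, and a pattern ``other'', with $\Delta^p=(l+1,\Gamma)$.
\item A function type has one pattern, and $\Delta^p$ appends a variable of that type to $\Gamma$.
\end{itemize}
Relative to $\varepsilon$, each $a\in\sem\sigma n$ matches exactly one pattern $p$. Assigning $a$ to the new variable, if there is one, gives an environment $\varepsilon[a]$ for $\Delta^p$.

\emph{Normal values} $s$ and \emph{normal computations} $t$ over $\Delta$ are the well-typed finite terms of the grammar
\[
s::=b\mid i\mid z_j\mid\fun B\qquad\qquad
t::=\Omega\mid\ret s\mid\nu z_l.t\mid\call(x,s,B).
\]
Here $x$ is in $\Gamma$, and the body of $\nu z_l.t$ is over $(l+1,\Gamma)$. A \emph{table} $B=(t_p)_p$ gives a normal computation over $\Delta^p$ for each pattern $p$ of some type, all but finitely many being $\Omega$.

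These abbreviate terms of the language. The function $\fun B$ tests its argument and selects the corresponding entry. The computation $\ret s$ returns $s$, and $\call(x,s,B)$ is $\letin{y}{x\,s}(\fun B)\,y$. Thus
\begin{align*}
(\fun B)(\varepsilon)(v,a)&=t_p((v.\varepsilon)[a])\quad\text{where $a$ matches $p$},\\
(\nu z_l.t)(\varepsilon)&=1\sh t(\varepsilon+1),\\
\call(x,s,B)(\varepsilon)&=(\gamma(x)\cdot s(\varepsilon))\star(\fun B)(\varepsilon).
\end{align*}
The notation $|-|$ extends to patterns and normal values in the evident way.

At a metered environment $\varepsilon$ all these meanings are honest. Since bind preserves $\approx_N$, Lemma~\ref{lem:meter}(2) gives, for such $\varepsilon$,
\begin{equation}\label{eq:call}
g\simeq_{N-1}s(\varepsilon)\quad\Longrightarrow\quad
\call(x,s,B)(\varepsilon)\approx_N(\gamma(x)\cdot g)\star(\fun B)(\varepsilon).
\end{equation}

Define the \emph{truncation} $t|_N$ to be $\Omega$ if $N=0$, if $t=\Omega$, or if $t$ is $\ret s$ or $\call(x,s,B)$ with $|s|\ge N$. Otherwise put
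\begin{gather*}
(\ret s)|_N=\ret(s|_N),\qquad(\nu z_l.t)|_N=\nu z_l.(t|_{N-1}),\\
\call(x,s,B)|_N=\call(x,s|_{N-1},B|_{N-1}).
\end{gather*}
Values of base type are unchanged, and $(\fun B)|_N=\fun(B|_{N-1})$. The table $B|_N$ has entry $t_p|_N$ if $|p|\le N$, and $\Omega$ otherwise.

\begin{lem}\label{lem:trunc}\leavevmode
\begin{enumerate}
\item The set $\Phi_N(\Delta,\tau)$ of all truncations $t|_N$ of type $\tau$ over $\Delta$ is finite. So is the set of truncations $s|_N$ of a given function type over $\Delta$.
\item $t|_N(\varepsilon)\le t|_{N+1}(\varepsilon)\le t(\varepsilon)$, and likewise for values.
\item If $\varepsilon$ is metered, then $t|_N(\varepsilon)\simeq_Nt(\varepsilon)$, and likewise for values.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use induction on $N$, for all $\Delta$ and $\tau$ at once. There are finitely many variables to call, and finitely many constants and patterns of bounded size. Part (2) holds because truncation only replaces subterms by $\Omega$, and replaces less as $N$ grows.

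For (3), use induction on normal forms, for all $N$ and $\varepsilon$. Recall that any two honest computations of cost at least $N$ are related. This settles computations when $N=0$. It also settles $\ret s$ with $|s|\ge N$, since $W$ adds cost $|s|$. The case $\Omega$ is trivial. The remaining cases of $\ret s$ and $\nu z_l.t$ follow from the induction hypothesis and \eqref{eq:shift}.

For $\fun B$, use Lemma~\ref{lem:clock}(3). Given $v$ and an honest $a$, the value $W((\fun B)(\varepsilon))(v,a)$ has the form $d\sh W(t_p(\varepsilon'))$, where $\varepsilon'$ is metered and $d=1+|p|$. The truncation gives the same expression with $t_p$ replaced by its entry in $B|_{N-1}$. If $d\ge N$, both have cost at least $N$. Otherwise that entry is $t_p|_{N-1}$, and we use the induction hypothesis and \eqref{eq:shift}.

For $t=\call(x,s,B)$ and $N\ge1$, put $c=\gamma(x)\cdot s(\varepsilon)$. If $|s|\ge N$, then $t(\varepsilon)$ has cost at least $N$ by Lemma~\ref{lem:meter}(1), and we are done. Otherwise the induction hypothesis for $s$ and \eqref{eq:call} give
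\[
t|_N(\varepsilon)\approx_Nc\star(\fun(B|_{N-1}))(\varepsilon),\qquad\text{while}\qquad t(\varepsilon)=c\star(\fun B)(\varepsilon).
\]
If $c$ has cost at least $N$, so do both right-hand sides. If not, then $c=(m,r)$ with $r$ metered and $1+|r|\le m<N$. The entries selected by $r$ are then $t_p|_{N-1}$ and $t_p$. Use the induction hypothesis and \eqref{eq:shift} again.
\end{proof}

\subsection{The universal frame}

A node $k$ of the \emph{universal frame} consists of a signature $\Delta=(l,\Gamma)$ and a finite nonempty family of metered environments $\varepsilon_i=(u_i,\gamma_i)$ for it. Its multispan has legs $u_i$. An arrow $k\to k'$ is a map $\varphi$ of multispans such that $\Gamma$ is a prefix of $\Gamma'$ and $\gamma'_j(x)=\varphi_j.\gamma_{\pi j}(x)$ for all rows $j$ of $k'$ and all $x$ in $\Gamma$. Each $\sem\tau n$ has cardinality below $\beth_\omega$, so this category meets our size bound.

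Let $D_\tau(k)$ be the set of tuples $a\in\prod_i\sem\tau n_i$ such that
\[
\text{for every $N$ there is a normal value $s$ over $\Delta$ with $a_i\simeq_Ns(\varepsilon_i)$ for all $i$.}
\]
Define $D_{T\tau}(k)$ in the same way using normal computations. By Lemma~\ref{lem:trunc}(3), the computation may always be chosen in the finite set $\Phi_N(\Delta,\tau)$. Hence $D_{T\tau}(k)$ is an intersection of finite unions of chain-closed sets, and is chain-closed.

Declare a finite family of extension arrows $(k\to k^p)_p$ with disjoint rows to be a cover if, for every type $\rho$, gluing any tuples $c^p\in D_{T\rho}(k^p)$ gives a tuple in $D_{T\rho}(k)$. The empty family is a cover because $\Omega$ is normal, and the identity clearly is one. Associativity of gluing gives (F2). For (F3), let $k^+$ have environments $\varepsilon_i+1$, and use the normal form $\nu z_l.t$.

The next proof follows the familiar pattern of reification and reflection \cite{JT93,Fil01}. The clock is needed to pass from finitely many arguments of a function to all of them.

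\begin{prop}\label{prop:main}
For every type $\tau$ and every node $k$ of the universal frame:
\begin{enumerate}
\item[(a)] $\sem\tau[k]\subseteq D_\tau(k)$ and $E\sem\tau[k]\subseteq D_{T\tau}(k)$;
\item[(b)] $(\gamma_i(x))_i\in\sem\tau[k]$ for each variable $x:\tau$ in $\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $\tau$, with two preliminary observations.

First, the second inclusion in (a) follows from the first. If $a^p\in D_\tau(k^p)$, then $\eta a^p\in D_{T\tau}(k^p)$, using $\ret s$. So the generators lie in $D_{T\tau}(k)$ by the definition of covers, and this set is chain-closed.

Second, suppose that the environments of a node have the form $\varepsilon_j[a_j]$, where all the $a_j$ match the same pattern of a type for which (b) holds. Then the tuple $(a_j)_j$ is related at that node. At function types this is (b), and at base types it is the definition.

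At base types, (a) is witnessed by a constant or some $z_j$, and (b) is vacuous. Now consider $\sigma\to\tau$.

\smallskip
(a) Let $g\in\sem{\sigma\to\tau}[k]$. Fix $N$ and a pattern $p$ of $\sigma$. A \emph{test} is a triple $(i,v,a)$, where $i$ is a row of $k$, $v:n_i\to n'$, and $a\in\sem\sigma n'$ is metered and matches $p$ relative to $v.\varepsilon_i$. A normal computation $t$ over $\Delta^p$ \emph{passes} this test if
\[
g_i(v,a)\simeq_Nt((v.\varepsilon_i)[a]).
\]
Any finite nonempty set of tests gives a node $k'$, with one row per test and environments $(v.\varepsilon_i)[a]$. The indices $i$ and maps $v$ form an arrow $k\to k'$. By the second observation, the tuple of arguments $a$ is related at $k'$. Hence the tuple of results $g_i(v,a)$ lies in $E\sem\tau[k']\subseteq D_{T\tau}(k')$. So some member of $\Phi_N(\Delta^p,\tau)$ passes all the chosen tests.

It follows that some $t_p\in\Phi_N(\Delta^p,\tau)$ passes \emph{every} test. Otherwise we could choose one failed test for each member of this finite nonempty set, and contradict the previous paragraph.

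Let $B$ have entry $t_p$ for $|p|\le N$ and $\Omega$ elsewhere, and put $s_N=\fun B$. For any $v$ and any honest $a$,
\[
(Wg_i)(v,a)=(1+|a|)\sh W\bigl(g_i(\iota v,\iota.Wa)\bigr),
\]
and $(i,\iota v,\iota.Wa)$ is a test for some pattern $p$ with $|p|=|a|$. Since $t_p$ passes it, this computation is honest. Moreover,
\begin{equation}\label{eq:pointwise}
(Wg_i)(v,a)\approx_NW(s_N(\varepsilon_i))(v,a).
\end{equation}
For $|p|\le N$ this is by the choice of $t_p$, and otherwise both sides have cost at least $N$.

The function $W(s_N(\varepsilon_i))$ preserves $\approx_N$, so by \eqref{eq:pointwise} and transitivity $Wg_i$ does too. As $N$ was arbitrary, $Wg_i$ is honest. Now \eqref{eq:pointwise} and Lemma~\ref{lem:clock}(3) give $g_i\simeq_Ns_N(\varepsilon_i)$ for every $N$.

\smallskip
(b) Let $x:\sigma\to\tau$ be in $\Gamma$. Arrows preserve the values of variables. So it suffices to show, for every such $k$ and every $g\in\sem\sigma[k]$, that the tuple $c_i=\gamma_i(x)\cdot g_i$ lies in $E\sem\tau[k]$.

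By induction $g\in D_\sigma(k)$, so each $Wg_i$ is honest. Whenever $c_i=(m_i,r_i)$, the result $r_i$ is therefore metered, by Lemma~\ref{lem:meter}(1). Group these rows by the pattern $p$ that $r_i$ matches relative to $\iota.\varepsilon_i$. Each nonempty group gives a node $k^p$ with environments $(\iota.\varepsilon_i)[r_i]$, and an extension $k\to k^p$. Its tuple $r^p$ of results is related, by the second observation, and $c=\glue(\eta r^p)$. It remains to show that these extensions form a cover.

Take tuples $h^p\in D_{T\rho}(k^p)$ and fix $N$. Choose $s$ approximating $g$, and $t_p$ approximating $h^p$, up to $\simeq_N$. Complete the $t_p$ to a table $B$ by using $\Omega$. By \eqref{eq:call},
\[
\call(x,s,B)(\varepsilon_i)\approx_Nc_i\star(\fun B)(\varepsilon_i).
\]
The right-hand side is $\bot$ if $c_i=\bot$. Otherwise it is $m_i\sh t_p((\iota.\varepsilon_i)[r_i])\simeq_Nm_i\sh h^p_i$. Thus $\call(x,s,B)$ approximates $\glue(h^p)$ up to $\simeq_N$, as required.
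\end{proof}

Approximation up to a finite cost does not by itself preserve divergence. The following lemma repairs this.

\begin{lem}\label{lem:below}
If $c\in D_{T\tbool}(k)$ and $c_1\ne\bot$, there is a normal computation $t$ with $t(\varepsilon_1)=c_1$ and $t(\varepsilon_i)\le c_i$ for every row $i$.
\end{lem}
\begin{proof}
Two boolean computations are related by $\simeq_N$ exactly when they are equal or both have cost at least $N$. Let $m$ be the cost of $c_1$, and let $t_N$ approximate $c$ up to $\simeq_N$. By Lemma~\ref{lem:trunc}(1), the truncation $t_N|_{m+1}$ is one fixed term $t$ for all $N$ in an infinite set $X$.

For $N\in X$ with $N>m$ we have $t(\varepsilon_1)\simeq_{m+1}t_N(\varepsilon_1)\simeq_{m+1}c_1$, so $t(\varepsilon_1)=c_1$. If $t(\varepsilon_i)\ne\bot$, choose $N\in X$ greater than its cost. Then $t_N(\varepsilon_i)=t(\varepsilon_i)$ by Lemma~\ref{lem:trunc}(2), and hence $c_i=t(\varepsilon_i)$.
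\end{proof}

\section{Observational Equivalence and Full Abstraction}\label{sec:fa}

For $a,a'\in\sem\tau n$, write $a\sqsubseteq a'$ if $\sem e(\id,a)\Downarrow b$ implies $\sem e(\id,a')\Downarrow b$ for every $b$ and every term $z_0:\tname,\dots,z_{n-1}:\tname,x:\tau\vdash e:\tbool$. For closed values and $n=0$, the induced equivalence is the observational equivalence of \cite[Section 7]{BHN18}.

\begin{thm}[Full abstraction]\label{thm:fa}\leavevmode
\begin{enumerate}
\item For invariant $a,a'\in\sem\tau n$, we have $a\sqsubseteq a'$ if and only if $a\lesssim a'$.
\item For $\Gamma\vdash e,e':\tau$, we have $e\ctx e'$ if and only if $\sem e\lesssim\sem{e'}$.
\end{enumerate}
In both cases three steps suffice. In particular, two terms are contextually equivalent exactly when they denote the same morphism of $\M$.
\end{thm}
\begin{proof}
(1) Lemma~\ref{lem:steps} shows that $a\lesssim a'$ implies $a\sqsubseteq a'$. Conversely, assume $a\sqsubseteq a'$. At a base type this forces $a=a'$, so let $\tau$ be a function type. Since $W$ is definable, $Wa\sqsubseteq Wa'$. Since invariant elements are honest, the universal frame has a node $k$ with signature $(n,x:\tau)$ and environments
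\begin{equation}\label{eq:root}
\varepsilon_1=(\id,Wa),\qquad\varepsilon_2=(\id,Wa').
\end{equation}
By Proposition~\ref{prop:main}(b), $(Wa,Wa')\in\sem\tau[k]$.

To see that $k$ is directed, take a cover with a member containing row $1$. Glue the constant tuple $\eta\,\true$ on that member with $\bot$ on the others. The result $c$ lies in $D_{T\tbool}(k)$, and $c_1\Downarrow\true$. Let $t$ be given by Lemma~\ref{lem:below}. Then $t(\varepsilon_1)\Downarrow\true$, so $t(\varepsilon_2)\Downarrow\true$, so $c_2\ne\bot$. Hence row $2$ belongs to the same member.

We therefore have a step from $Wa$ to $Wa'$. Lemma~\ref{lem:drop} supplies steps from $a$ to $Wa$ and from $Wa'$ to $a'$.

(2) One direction is Theorem~\ref{thm:sound}. For the other, let $\Gamma$ have variables $x_1,\dots,x_r$. Put $\bar e=\fun x_1.\cdots\fun x_r.\fun y.e$, with $y:\tbool$ unused, and let $\bar\tau$ be its type. If $e\ctx e'$, then $\sem{\bar e}\sqsubseteq\sem{\bar e'}$ at world $0$ by Lemma~\ref{lem:adequacy}, so (1) applies. Successive application to $x_1,\dots,x_r,\true$ defines a morphism $\sem{\bar\tau}\to(\sem\Gamma\Rightarrow T\sem\tau)$ of $\R$. It sends $\sem{\bar e}$ to $\sem e$ and $\sem{\bar e'}$ to $\sem{e'}$. Conclude by Lemma~\ref{lem:steps}(2).
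\end{proof}

\subsection{Definability and extensionality}

\begin{thm}
Every invariant $a\in\sem\tau n$ satisfies $a\sim\sup_Ms_M(\varepsilon)$ for some normal values $s_M$ over $(n,\emptyset)$ whose meanings form a chain. Here $\varepsilon$ is the identity environment.
\end{thm}
\begin{proof}
Base types are trivial. At a function type, apply Proposition~\ref{prop:main}(a) at the node with the single environment $\varepsilon$. This gives normal values $s^N$ with $a\simeq_Ns^N(\varepsilon)$. By Lemma~\ref{lem:trunc}(1), there are infinite sets $X_0\supseteq X_1\supseteq\cdots$ such that $s^N|_M$ is one fixed value $s_M$ for $N\in X_M$. By parts (2) and (3) of that lemma, the $s_M(\varepsilon)$ form a chain and $a\simeq_Ms_M(\varepsilon)$.

The supremum $a'$ is invariant, and chain-closure gives $Wa\approx_MWa'$ for all $M$. Every boolean term therefore has the same meaning at $Wa$ as at $Wa'$. By Theorem~\ref{thm:fa} and Lemma~\ref{lem:drop}, $a\sim Wa\sim Wa'\sim a'$.
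\end{proof}

Our proofs of equality between functions were not defined pointwise, but the resulting equality is pointwise.

\begin{thm}\label{thm:ext}
For invariant $f,f'\in\sem{\sigma\to\tau}n$, the following are equivalent.
\begin{enumerate}
\item $f\lesssim f'$.
\item $f(u,a)\lesssim f'(u,a)$ for all $u:n\to n'$ and all invariant $a\in\sem\sigma n'$.
\item For all such $u$ and $a$, and all invariant $h\in\sem{\tau\to\tbool}n'$, if $f(u,a)\star h\Downarrow b$ then $f'(u,a)\star h\Downarrow b$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem:steps} gives (1)$\Rightarrow$(2)$\Rightarrow$(3). Condition (3) is stable under maps of worlds. We prove the following by induction on $m$, for all worlds and all invariant pairs satisfying (3):
\[
\text{if $o$ is invariant and $o\cdot Wf=(m,b)$, then $o\cdot Wf'\Downarrow b$.}
\]
This gives $Wf\sqsubseteq Wf'$, and hence (1) by Theorem~\ref{thm:fa} and Lemma~\ref{lem:drop}.

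Take the node \eqref{eq:root} for $f$ and $f'$. By Proposition~\ref{prop:main}, $(o\cdot Wf,o\cdot Wf')\in D_{T\tbool}(k)$. Lemma~\ref{lem:below} gives a normal $t$ with $t(\varepsilon_1)=(m,b)$ and $t(\varepsilon_2)\le o\cdot Wf'$. It suffices to show $t(\varepsilon_2)\Downarrow b$.

If $t=\ret b$, this is immediate. If $t=\nu z_n.t'$, apply the induction hypothesis at world $n+1$ to the meaning of $\fun x.t'$. Otherwise $t=\call(x,s,B)$. Put $d=1+|s|$, and at world $n+d$ consider the definable operation
\[
Q(f_0,g)=W\bigl(f_0\cdot W(s(\iota,g))\bigr)\star(\fun B)(\iota,g).
\]
Then $t(\varepsilon_1)=d\sh Q(\iota.f,W(\iota.f))$ and $t(\varepsilon_2)=d\sh Q(\iota.f',W(\iota.f'))$. The function $Q(\iota.f,-)$ is invariant and $m-d<m$, so the induction hypothesis gives $Q(\iota.f,W(\iota.f'))\Downarrow b$. For fixed invariant $g$, the expression $Q(f_0,g)$ has the form $(f_0\cdot a)\star h$, with $a$ and $h$ invariant and independent of $f_0$. So (3) lets us replace the first argument $\iota.f$ by $\iota.f'$, and $t(\varepsilon_2)\Downarrow b$.
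\end{proof}

\subsection{The total calculus}

Removing $\tint$ and recursion leaves the $\nu$-calculus, with its order of evaluation made explicit. It has fewer contexts, so it needs its own model. Define the \emph{total model} as in Sections~\ref{sec:lang}--\ref{sec:setoids}, with sets in place of predomains and without $\bot$. Require every cover to contain every row, and delete the empty family from (F1).

\begin{thm}\label{thm:nu}
Two terms of the $\nu$-calculus, of any type and in any context, are contextually equivalent if and only if they are equal in the total model.
\end{thm}
\begin{proof}
The proof of soundness is unchanged, with the cases for fixpoints omitted. In the span, clock and universal frames, keep only the covers containing every row. Section~\ref{sec:clock} then holds with all sizes $|a|$ equal to $0$ and all costs finite.

Each type now has finitely many patterns. Remove $\Omega$ from the grammar of normal forms. Where it was used in a truncation or to complete a table, use instead the default normal computation
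\[
\delta_\tbool=\ret\true,\qquad\delta_\tname=\nu z_l.\ret z_l,\qquad\delta_{\sigma\to\tau}=\ret\fun(\delta_\tau)_p.
\]
Parts (1) and (3) of Lemma~\ref{lem:trunc} still hold, because defaults are introduced only at index $0$, where all honest computations are related. The proof of Proposition~\ref{prop:main} uses only these two parts. The cover it constructs contains every row, and the entries added to complete its table are never selected by an $r_i$. So that proposition still holds.

It remains to show that the node \eqref{eq:root} is directed when $a\sqsubseteq a'$. Given a cover, glue $\eta\,\true$ on the member containing row $1$ with $\eta\,\false$ on the others. The result $c$ lies in $D_{T\tbool}(k)$. Taking $N$ greater than both its costs gives a normal $t$ with $t(\varepsilon_i)=c_i$ for $i=1,2$. Hence $c_2\Downarrow\true$, and row $2$ lies in the same member. The rest of the proof of Theorem~\ref{thm:fa} is unchanged.
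\end{proof}

\section{Direct-Style Proofs}\label{sec:ex}

We return to the language with recursion. The three equations of the introduction need only the span frame. For (Drop) and (Privacy) one leaves the extra name outside the low point, and for (Swap) one links the two new names crosswise. Here are two equivalences that call for more.

\subsection{A secret protected by divergence}

For $s\in\{\true,\false,\Omega\}$, put
\begin{align*}
Q_s(y)&=\fun x.\ \ite{x=y}{s}{\Omega},\\
H_s(y,z)&=\fun f.\ \bigl(f\,y;\ f\,z;\ Q_s(y)\bigr),\\
M_s&=\nu y.\nu z.H_s(y,z)\ :\ (\tname\to\tbool)\to(\tname\to\tbool).
\end{align*}
The key $y$ is handed to the context. But the context cannot tell it from $z$, and trying $z$ causes divergence.

No span relates $H_\true(y,z)$ to $H_\false(y,z)$. If the left-hand $y$ is outside the low point, then $\fun x.\ite{x=y}{\Omega}{\true}$ and $\fun x.\true$ are related arguments, and only the right-hand call terminates. If it is linked to a name on the right, apply both sides to $\fun x.\true$ and then to the linked names. Only the left-hand side returns $\true$.

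\begin{prop}
The terms $M_\true$, $M_\false$ and $M_\Omega$ are contextually equivalent.
\end{prop}
\begin{proof}
We use a frame that expresses stability in the sense of Berry \cite{Ber78}. Its nodes are the diagonal multispans whose rows are $\{1,2,3\}$ or a singleton subset of it. Its arrows are the maps with $\pi$ an inclusion. Each node is covered by the empty family and by any one extension keeping all its rows. A three-row node is also covered by any family of extensions to distinct single rows that omits row $1$ or row $2$. The frame axioms are immediate.

By induction on types, every element is related at a one-row node. At a three-row node, $E\sem\tbool$ therefore consists of the triples that are constant or have $\bot$ in one of their first two places.

Fix a world $n$, and let $y=n$ and $z=n+1$. We use terms to denote their meanings. The triple $(Q_s(y),Q_s(z),Q_\Omega(y))$ is related at the three-row node on $n+2$, since on any name one of its first two components diverges. The calls $f\,y$ and $f\,z$ commute in the raw semantics, because their results are discarded and their costs add. So the fundamental lemma shows that $(H_s(y,z),H_s(z,y),H_\Omega(y,z))$ is related too.

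Let $h$ be an invariant function at world $n$ from the type of $M_s$ to $\tbool$. Applying $\iota.h$ to this triple gives a related triple $(c_1,c_2,c_3)$. The transposition of $y$ and $z$ fixes $n$ pointwise, so $c_1=c_2$ by naturality. Hence $c_1\Downarrow b$ implies $c_3\Downarrow b$. The converse holds since $c_3\le c_1$. Now $\sem{M_s}\star h=2\sh c_1$ and $\sem{M_\Omega}\star h=2\sh c_3$. Theorem~\ref{thm:ext} gives $\sem{\fun x.M_s}\sim\sem{\fun x.M_\Omega}$, with $x:\tbool$ unused. Apply both sides to $\true$ and use Theorem~\ref{thm:sound}.
\end{proof}

\subsection{The arity cannot be bounded}

The next proof uses the familiar cyclic generalizations of Berry's non-sequential function, with costs added.

\begin{thm}\label{thm:arity}
There are contextually equivalent closed values $F$ and $F'$ of type
\[
\tint\to((\tint\to\tbool)\to\tbool)\to\tbool
\]
such that every finite sequence of steps from $\sem F$ to $\sem{F'}$ uses a frame of unbounded arity. This holds even if the intermediate elements are not required to be invariant.
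\end{thm}
\begin{proof}
For $r\ge3$ and $0\le j<r$, let $\alpha_j$ be the partial boolean function on the integers with domain $\{0,\dots,r-1\}\setminus\{j\}$ that is true exactly at $j+1\bmod r$. It is definable without allocation, uniformly in $r$ and $j$.

Let $F=\fun r.\fun G.e$, where $e$ checks that $r\ge3$ and evaluates $G\,\alpha_0,\dots,G\,\alpha_{r-1}$. It returns $\true$ if the first result is true and all the others are false, and diverges in every other case. Let $F'=\fun r.\fun G.\Omega$.

\emph{Equivalence.} By two applications of Theorem~\ref{thm:ext}, it suffices to show that $e$ denotes $\bot$ for every invariant $G$, at any world $n$. Suppose not. By Lemmas~\ref{lem:drop} and~\ref{lem:steps}, the computations $G\cdot W\alpha_j$ all converge, and not all to the same boolean. Consider the node of the universal frame with the $r$ environments $(\id_n,W\alpha_j)$. Proposition~\ref{prop:main}, with $N$ greater than all the costs, gives one normal computation that produces all these results. After its initial allocations, it either is $\Omega$, or returns a constant, or calls its variable at a fixed integer. Some $\alpha_j$ is undefined at that integer, so all three cases are impossible.

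\emph{Lower bound.} Fix $r\ge3$. Say that $f\in\sem{\tint\to\tbool}n$ \emph{extends} $\alpha_j$ if $f\cdot i\Downarrow\alpha_j(i)$ for every $i$ in the domain of $\alpha_j$.

Any nonempty proper subset $J$ of $\{0,\dots,r-1\}$ contains some $j$ whose successor modulo $r$ is not in $J$. At that successor all the $\alpha_{j'}$ with $j'\in J$ are defined, and only $\alpha_j$ is true. Taking $|J|=2$ shows that $f$ extends at most one $\alpha_j$. Define $G_r$ on $f$ to be $\bot$ if $f$ extends none. If $f$ extends $\alpha_j$, let it be $(m,b)$, where $b$ is the truth value of $j=0$ and $m$ is the total cost of the $f\cdot i$ over the domain of $\alpha_j$. This is natural and continuous, so $G_r$ is a raw element at world $0$.

For every proper subset $J$, some closed term $G_J$ agrees with $G_r$ on functions extending an $\alpha_j$ with $j\in J$, and diverges on all others. If $J$ is empty, it always diverges. While $|J|\ge2$, it queries a successor as above and continues with $\{j\}$ or $J\setminus\{j\}$ according to the answer. When $J=\{j\}$, it checks the points of the domain of $\alpha_j$ not yet queried, diverging on a mismatch, and returns $j=0$. A successful run queries each point of that domain exactly once and no other point, so the costs agree too.

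Now take a frame of arity less than $r$. The components of any related tuple of arguments extend fewer than $r$ of the $\alpha_j$. So $G_r$ agrees on that tuple with some $G_J$, and the results are related by the fundamental lemma. Thus $G_r$ is related to itself at every node of the frame. Applying an element first to $r$ and then to $G_r$ therefore takes steps in this frame to steps in $T\sem\tbool$.

This operation gives $\true$ on $\sem F$ and $\bot$ on $\sem{F'}$. By Lemma~\ref{lem:steps}(3), no sequence of steps in frames of arity less than $r$ leads from $\sem F$ to $\sem{F'}$. Since $r$ was arbitrary, the theorem follows.
\end{proof}

\section{Discussion}

Direct-style logical relations can prove every contextual approximation of a higher-order language with names and recursion, provided that spans may have any finite number of legs. In \cite{BHN18}, computations retain their unused names in order that chains have suprema. Here the same information also supplies the compactness needed for completeness.

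Our model is a different category from the parametric one of \cite{BHN18}, and we do not claim that the latter is fully abstract. We obtain transitivity by concatenating proofs, where that paper composes spans. As with the model of O'Hearn and Riecke, the definition is free of syntax, but the frame used to prove completeness is built from terms. The theorem gives no decision procedure, and for particular equivalences one looks for small frames, as in Section~\ref{sec:ex}.

The lower bound of Theorem~\ref{thm:arity} relies on divergence. We do not know whether frames of bounded arity suffice for the total $\nu$-calculus.

\begin{thebibliography}{SSSW21}

\bibitem[AGM$^+$04]{AGM04}
S.~Abramsky, D.~R. Ghica, A.~S. Murawski, C.-H.~L. Ong, and I.~D.~B. Stark.
Nominal games and full abstraction for the nu-calculus.
In \emph{Proc. LICS}, 2004.

\bibitem[AM01]{AM01}
A.~W. Appel and D.~McAllester.
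An indexed model of recursive types for foundational proof-carrying code.
\emph{ACM Trans. Program. Lang. Syst.}, 23(5), 2001.

\bibitem[Ber78]{Ber78}
G.~Berry.
Stable models of typed $\lambda$-calculi.
In \emph{Proc. ICALP}, 1978.

\bibitem[BHN18]{BHN18}
N.~Benton, M.~Hofmann, and V.~Nigam.
Proof-relevant logical relations for name generation.
\emph{Logical Methods in Computer Science}, 14(1:25), 2018. arXiv:1708.05193.

\bibitem[BK08]{BK08}
N.~Benton and V.~Koutavas.
A mechanized bisimulation for the nu-calculus.
Technical Report MSR-TR-2008-129, Microsoft Research, 2008.

\bibitem[Esc99]{Esc99}
M.~H. Escard\'o.
A metric model of PCF.
Workshop on Realizability Semantics and Applications, 1999.

\bibitem[Fil01]{Fil01}
A.~Filinski.
Normalization by evaluation for the computational lambda-calculus.
In \emph{Proc. TLCA}, 2001.

\bibitem[FS99]{FS99}
M.~Fiore and A.~Simpson.
Lambda definability with sums via Grothendieck logical relations.
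In \emph{Proc. TLCA}, 1999.

\bibitem[GLNZ04]{GLNZ04}
J.~Goubault-Larrecq, S.~Lasota, D.~Nowak, and Y.~Zhang.
Complete lax logical relations for cryptographic lambda-calculi.
In \emph{Proc. CSL}, 2004.

\bibitem[JT93]{JT93}
A.~Jung and J.~Tiuryn.
A new characterization of lambda definability.
In \emph{Proc. TLCA}, 1993.

\bibitem[KKS22]{KKS22}
O.~Kammar, S.~Katsumata, and P.~Saville.
Fully abstract models for effectful $\lambda$-calculi via category-theoretic logical relations.
\emph{Proc. ACM Program. Lang.}, 6(POPL), 2022.

\bibitem[MMS21]{MMS21}
C.~Matache, S.~Moss, and S.~Staton.
Recursion and sequentiality in categories of sheaves.
In \emph{Proc. FSCD}, 2021.

\bibitem[OR95]{OR95}
P.~W. O'Hearn and J.~G. Riecke.
Kripke logical relations and PCF.
\emph{Information and Computation}, 120(1):107--116, 1995.

\bibitem[PS93]{PS93}
A.~M. Pitts and I.~D.~B. Stark.
Observable properties of higher order functions that dynamically create local names, or: What's new?
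In \emph{Proc. MFCS}, 1993.

\bibitem[PS98]{PS98}
A.~M. Pitts and I.~D.~B. Stark.
Operational reasoning for functions with local state.
In \emph{Higher Order Operational Techniques in Semantics}. Cambridge University Press, 1998.

\bibitem[RS02]{RS02}
J.~G. Riecke and A.~Sandholm.
A relational account of call-by-value sequentiality.
\emph{Information and Computation}, 179(2), 2002.

\bibitem[Sie92]{Sie92}
K.~Sieber.
Reasoning about sequential functions via logical relations.
In \emph{Applications of Categories in Computer Science}. Cambridge University Press, 1992.

\bibitem[SP05]{SP05}
M.~R. Shinwell and A.~M. Pitts.
On a monadic semantics for freshness.
\emph{Theor. Comput. Sci.}, 342(1):28--55, 2005.

\bibitem[SSSW21]{SSSW21}
M.~Sabok, S.~Staton, D.~Stein, and M.~Wolman.
Probabilistic programming semantics for name generation.
\emph{Proc. ACM Program. Lang.}, 5(POPL), 2021.

\bibitem[Sta94]{Sta94}
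I.~D.~B. Stark.
\emph{Names and Higher-Order Functions}.
PhD thesis, University of Cambridge, 1994.

\bibitem[Tze09]{Tze09}
N.~Tzevelekos.
Full abstraction for nominal general references.
\emph{Logical Methods in Computer Science}, 5(3:8), 2009.

\end{thebibliography}

\end{document}
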